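\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Db}{\mathfrak{Db}}
\newcommand{\bD}{\mathbf D}
\newcommand{\HC}{\mathsf C}
\newcommand{\hc}{\mathsf c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Dhol}{\mathrm D^{\mathrm b}_{\mathrm{hol}}}
\newcommand{\Dce}{\mathrm D^{\mathrm b}_{\mathrm{ce}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\DR}{DR}
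\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\re}{Re}

\title{Hermitian duality for holomorphic families of holonomic $\mathcal D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Monteiro Fernandes and Sabbah proved that Hermitian duality is an anti-equivalence for families of regular holonomic $\cD$-modules parametrized by a curve. We allow a parameter manifold of any dimension and irregular singularities, and we determine exactly when the theorem holds. The Hermitian dual of a relative holonomic complex is coherent if and only if the exponential factors of the family are constant. On these complexes Hermitian duality is an involutive anti-equivalence, and conjugation is a $t$-exact equivalence which preserves solutions.
\end{abstract}
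\maketitle

\section{Introduction}

Let $X$ and $S$ be second countable complex manifolds and let $\ov X$ be the conjugate of $X$. Put $\cO=\cO_{X\times S}$, $\cD=\cD_{X\times S/S}$ and $\ov\cD=\cD_{\ov X\times S/S}$. A coherent $\cD$-module is \emph{holonomic} if its characteristic variety is locally contained in $\Lambda\times S$, with $\Lambda\subset T^*X$ conic Lagrangian. It is \emph{regular} if moreover all its derived fibres $M_s=M\otimes^L_{\cO_S}\cO_S/\fm_s$ are regular. Let $\Db=\Db_{X\times S/S}$ be the sheaf of distributions on $X\times S$ which are holomorphic in $S$, and let $\bD$ be the duality functor. The \emph{Hermitian dual} and the \emph{conjugate} of $M$ are the complexes of $\ov\cD$-modules
\[
\HC(M)=R\mathcal Hom_{\cD}(M,\Db),\qquad \hc(M)=\HC(\bD M).
\]

\subsection*{Known results}
When $S$ is a point, Kashiwara \cite{K} proved that $\HC$ is an anti-equivalence on regular holonomic modules. Sabbah and Mochizuki removed the regularity assumption (\cite[\S II.3]{Sa1}, \cite[\S4.4]{Mo1}, \cite[\S12.6]{Sa2}), and Hohl \cite{Ho} proved compatibility with the enhanced de Rham functor.

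For families, the best result I know is that of Monteiro Fernandes and Sabbah \cite[Th.~1]{MFS}. If $\dim S=1$, then $\HC$ is an involutive anti-equivalence on \emph{regular} holonomic complexes and $\hc$ preserves solutions. Moreover $\HC$ sends flat modules to flat modules, and torsion modules to torsion modules in degree one. The regular Riemann--Hilbert correspondence has since been proved for every $S$ \cite{FMFS2}, but the later results on Hermitian duality and on distribution solutions \cite{MF1,MF2} still assume $\dim S=1$.

\subsection*{New results}
After ramification, a meromorphic connection on $(\C,0)$ is formally a sum of regular connections twisted by $dq$, with $q\in\bigcup_p t^{-1/p}\C[t^{-1/p}]$. These $q$ are its \emph{exponential factors}. An \emph{arc} is a holomorphic germ $\gamma:(\C,0)\to X$. For $P\in\Dhol(\cD_X)$, let $\Exp(\gamma,P)$ be the finite set consisting of $0$ and the exponential factors of all the connections $H^k(\gamma^*P)(*0)$. Inverse images are derived unless otherwise stated.

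\begin{definition}
A complex $M$ of $\cD$-modules with holonomic fibres has \emph{constant exponential factors} (c.e.f.) if, for every arc $\gamma$, the set $\bigcup_{s\in S}\Exp(\gamma,M_s)$ is countable. We write $\Dce(\cD)\subset\Dhol(\cD)$ for the full subcategory of holonomic complexes with c.e.f.
\end{definition}

The condition is local on $X\times S$ and stable under cones. It places no restriction on the monodromy or the Stokes matrices. For a flat family of meromorphic connections it means that $\Exp(\gamma,M_s)$ is locally constant in $s$ (Corollary~\ref{cor:curve}).

\begin{mainthm}\label{A}
Let $X$ and $S$ have any dimension. For $M\in\Dhol(\cD)$ the following are equivalent.
\begin{enumerate}
\item $\HC(M)$ has $\ov\cD$-coherent cohomology.
\item $\hc(M)$ has $\ov\cD$-coherent cohomology.
\item There is $N\in\Dhol(\ov\cD)$ with $N_s\simeq\hc(M_s)$ for each $s\in S$.
\item $M$ has constant exponential factors.
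\end{enumerate}
In this case $\HC(M)$ and $\hc(M)$ belong to $\Dce(\ov\cD)$. They have the same characteristic variety as $M$, when $T^*X$ and $T^*\ov X$ are identified with the real cotangent bundle.
\end{mainthm}

\begin{mainthm}\label{B}
Let $X$ and $S$ have any dimension.
\begin{enumerate}
\item[(a)] $\Dce(\cD)$ is stable under $\bD$, and contains all coherent subquotients of the cohomology modules of its objects.
\item[(b)] $\HC:\Dce(\cD)^{\mathrm{op}}\to\Dce(\ov\cD)$ is an equivalence, and $M\to\HC_{\ov X}\HC_X(M)$ is an isomorphism.
\item[(c)] $\hc:\Dce(\cD)\to\Dce(\ov\cD)$ is a $t$-exact equivalence, with $\DR_{\ov X}\circ\hc\simeq\DR_X$ and $\Sol_{\ov X}\circ\hc\simeq\Sol_X$. In particular $H^k\HC(M)\simeq\hc(H^k\bD M)$.
\item[(d)] If $M\in\Dce(\cD)$ is an $\cO_S$-flat module, so is $\HC(M)$. If $\dim S=1$ and $M$ is a torsion module, then $\HC(M)[1]$ is a torsion module.
\item[(e)] Every regular holonomic complex lies in $\Dce(\cD)$, and both equivalences restrict to equivalences between the categories of regular holonomic complexes.
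\end{enumerate}
\end{mainthm}

Thus the theorem of \cite{MFS} holds over every $S$, and it extends to a class of irregular families which, by Theorem~\ref{A}, cannot be enlarged.

For example, Kummer's equation $x\partial_x^2+(b-x)\partial_x-a$ defines a holonomic family on $\mathbb P^1$ over $S=\C^2$. Its exponential factors at infinity do not depend on $(a,b)$, so Theorem~\ref{B} applies, although its Stokes data vary. On the other hand, for $X=S=\C$, the flat holonomic module $\cD/\cD(x^2\partial_x+s)$ has the exponential factor $s/x$. Its Hermitian dual is therefore not coherent.

\subsection*{Method}
We first show that a family with constant good exponential factors has a convergent basis in which the connection matrix is $d\Psi+B$, with $\Psi$ diagonal and $B$ logarithmic (\S\ref{s:normal}). This adapts the lattice constructions of Deligne, Malgrange and Mochizuki \cite{De,Ma,Mo2}. For families in one variable, compare \cite{BV,Sch}. The matrix $e^{\ov\Psi-\Psi}$, familiar from \cite{Sa1}, is unitary and independent of $s$. It turns the computation of $\hc$ into a small perturbation of a weighted $L^2$ Dolbeault problem, which we solve by an argument in the style of Kuranishi (\S\ref{s:analysis}). No asymptotic analysis with parameters is needed. The reduction to this case follows the pattern of \cite{K,MFS}, with flattening in $S$ as in \cite{FMFS2}. Necessity comes from the fact that conjugation acts antiholomorphically on exponential factors.

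\section{Preliminaries}

\subsection{Relative modules}
For a hypersurface $D\subset X$, we write $(*D)$ for localization along $D\times S$. An $\cO$-module is \emph{quasi-coherent} if it is locally an increasing union of coherent submodules. A coherent $\cD$-module is \emph{good} near a compact set if it is such a union on a neighbourhood of that set. We use the standard formalism of relative $\cD$-modules \cite{SS}, \cite[\S2]{FMFS2}, including Kashiwara's equivalence and the following facts.
\begin{enumerate}
\item[(R1)] A quasi-coherent module which is localized along $D$ and vanishes off $D$ is zero. A quasi-coherent, locally finitely generated $\cD$-module is coherent. Inverse images of coherent $\cD$-modules have quasi-coherent cohomology.
\item[(R2)] Complexes with good holonomic cohomology are stable under cones, direct summands, and proper direct images in $X$ or in $S$. Duality preserves characteristic varieties.
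\item[(R3)] A coherent $\cD$-module with characteristic variety in the zero section is $\cO$-coherent. An $\cO$-coherent $\cD$-module is locally $\cO\otimes_{\cO_S}G$, with $G$ coherent on $S$ \cite[I.2.23]{De}.
\end{enumerate}

\subsection{The absolute case}
We use the following results for $S$ a point.
\begin{enumerate}
\item[(A1)] For $P$ a holonomic module, $\HC(P)$ is a holonomic module in degree $0$, regular if $P$ is, and $P\to\HC\HC(P)$ is an isomorphism \cite{K,Sa1,Mo1,Sa2}.
\item[(A2)] For $P\in\Dhol(\cD_X)$ we have $\hc(\bD P)\simeq\bD\hc(P)$ and $\Exp(\gamma,\hc P)=\ov{\Exp(\gamma,P)}$. The bar conjugates both the variable and the coefficients.
\end{enumerate}
Indeed, by \cite{Ho}, $P$ and $\hc(P)$ have the same enhanced de Rham complex. By \cite{DK}, the enhanced de Rham functor is fully faithful, is compatible with duality and inverse images, and on a curve determines the real parts of the exponential factors. This gives (A2).

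Let $D=\{x_1\cdots x_\ell=0\}\subset(\C^n,0)$. A finite set $\Phi\subset\cO_{\C^n}(*D)_0$ is \emph{good} if $0\in\Phi$ and each difference of two distinct elements is a unit times $x^{-m}$, with $m\in\N^\ell\smallsetminus\{0\}$.
\begin{enumerate}
\item[(A3)] (Kedlaya \cite{Ke}; Mochizuki \cite{Mo2} in the algebraic case.) Let $H$ be a meromorphic connection of rank $r$ on a germ of manifold $(X_0,0)$. After a modification, the polar divisor has normal crossings and the following holds at each point. After extracting $r!$-th roots of the equations of its branches, the formal completion of $H$ is a direct sum of regular connections twisted by $d\varphi$, with $\varphi$ in a good set.
\end{enumerate}

An \emph{alteration} is a projective surjective map of manifolds which is a finite unramified covering outside a hypersurface with nowhere dense preimage. Over a germ, finitely many alterations are dominated by a single one, on which finitely many given monic polynomials can be made to split. This follows from resolution of singularities.

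We can remove the ramification in (A3) by an alteration. By Hironaka's Chow lemma we may take the modification projective. Then near the compact fibre over $0$, the branches of the divisor have local equations taken from a finite set of meromorphic germs on $X_0$. Pass to an alteration on which these have $r!$-th roots. The resulting decompositions persist if we enlarge the polar divisor and pass to a further alteration on which it has simple normal crossings, since monomials pull back to units times monomials.

\subsection{Distributions}
A germ of $\Db$ is a holomorphic map from a polydisc in $S$ to a Sobolev space $H^{-k}(\Omega)$, for some $k$ and some small ball $\Omega\subset X$ (cf.\ \cite[Appendix]{MFS}). Hence $\Db_s=\Db_X$, and
\begin{equation}\label{fibre}
\HC(M)_s\simeq\HC(M_s),\qquad \hc(M)_s\simeq\hc(M_s).
\end{equation}
We place relative de Rham complexes in degrees $0,\dots,\dim X$. For coherent $M$ we then have
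\begin{equation}\label{cdef}
\hc(M)\simeq\DR_X(M\otimes^L_\cO\Db),
\end{equation}
and we use this formula to define $\hc$ on all bounded complexes. The relative Dolbeault lemma \cite{SS} says that $\DR_X\Db\simeq\cO_{\ov X\times S}$ and $\DR_{\ov X}\Db\simeq\cO$. Therefore
\begin{equation}\label{DR}
\DR_{\ov X}\hc(M)\simeq\DR_XM.
\end{equation}

Let $D=\{f=0\}$. Call a holomorphic family of distributions on $\Omega\smallsetminus D$ \emph{tempered} if it is bounded by a fixed $C^k$ norm of the test function, locally uniformly in $s$. Such a family extends holomorphically to $\Omega$: compose it with the orthogonal projection onto the closure of $C_c^\infty(\Omega\smallsetminus D)$ in a Sobolev space. Call a smooth function off $D$, holomorphic in $s$, \emph{tempered} if each of its derivatives is locally $O(|f|^{-N})$ for some $N$. By Taylor's formula and {\L}ojasiewicz's inequality, tempered functions act on tempered families. A germ of $\Db$ supported on $D\times S$ is killed by a power of $f$ and by a power of $\ov f$. Thus $\Db(*D)$ and $\Db(*\ov D)$ both equal the sheaf of tempered families. In particular $\hc$ commutes with $(*D)$ and with $R\Gamma_{[D]}$.

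\section{Families of meromorphic connections}

A \emph{connection} with poles on $D$ is a coherent $\cO(*D)$-module with an integrable relative connection. A \emph{complex of connections} is a bounded complex of $\cD$-modules whose cohomology modules are connections. A \emph{bundle} is a connection which is locally free off $D$. Its Fitting ideals show that a bundle is locally projective over $\cO(*D)$. Since coherent $\cO$-modules have finite free resolutions locally, a bundle becomes locally free after adding a trivial connection. This operation does not change the sets $\Exp$.

\begin{lemma}\label{lem:coh}
A quasi-coherent $\cD$-module $E=E(*D)$ which is $\cO$-coherent off $D$ is a connection.
\end{lemma}

\begin{proof}
On a product of polydiscs $U\times V$, write $E=\bigcup E_k$ with $E_k$ coherent and increasing. Fix $x_1\in U\smallsetminus D$. After shrinking $V$ and omitting finitely many terms, $E_k=E$ along $\{x_1\}\times V$. Let $\Sigma_k$ be the support of the coherent sheaf $(E_k+\sum_i\partial_iE_k)/E_k$.

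Off $\Sigma_k\cup(D\times V)$, the sheaf $E/E_k$ is an $\cO$-coherent $\cD$-module. Each slice $s=\mathrm{const}$ of this open set is connected and contains $x_1$, so $E/E_k$ vanishes there by (R3). Hence, off $D$, the support of $E/E_k$ is $\Sigma_k$. The closures of the sets $\Sigma_k\smallsetminus(D\times V)$ thus form a decreasing sequence of analytic sets. It is locally stationary and has no common point off $D$, so it is locally eventually empty. By (R1), locally $E=E_k(*D)$ for large $k$.
\end{proof}

\begin{lemma}\label{lem:AR}
If $E'$ is a subquotient of a connection $E$, then $\Exp(\gamma,E'/\fm_sE')\subset\Exp(\gamma,E/\fm_sE)$. If $E$ is a complex of connections, then
\[
\Exp(\gamma,E_s)=\bigcup_k\Exp(\gamma,H^kE/\fm_sH^kE).
\]
In particular, c.e.f.\ passes to subquotients of the cohomology modules of $E$.
\end{lemma}

\begin{proof}
Arcs contained in $D$ contribute only $0$. For other arcs, $\gamma^*$ is exact on connections, by (R3) and (R1). So we may work with finitely generated modules with connection over the noetherian ring $\cO_{\C\times S,(0,s)}[1/t]$. Write $\fm=\fm_s$.

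Each $\fm^jE/\fm^{j+1}E$ is a quotient of a sum of copies of $E/\fm E$. By Artin--Rees, $E'/\fm E'$ is a subquotient of some $E/\fm^jE$. This proves the first assertion.

For the second, use the spectral sequence $\mathrm{Tor}_j^{\cO_S}(H^kE,\C)\Rightarrow H^{k-j}(E_s)$. By the Koszul complex and the first assertion, the exponential factors of $\mathrm{Tor}_j(H^kE,\C)$ occur in $H^kE/\fm H^kE$. This gives one inclusion. Conversely, given $q$, take the largest $k$ such that $q$ occurs in $H^kE/\fm H^kE$. Taking the formal $q$-component is an exact functor, and the $q$-component of this term survives in the spectral sequence.
\end{proof}

Exponential factors are defined for differential modules over $k((t))$, for any field $k$ of characteristic zero. Their coefficients lie in the algebraic closure $k^{\mathrm{alg}}$. Put $\theta=t\partial_t$. If $\Psi=\mathrm{diag}(\psi_j)$ has entries in $k((t))$ and $B$ has entries in $k[[t]]$, let $\res(\Psi,B)$ be obtained from $B(0)$ by replacing the $(j,j')$ entry by $0$ whenever $\psi_j-\psi_{j'}$ has a pole. By the classical formal splitting, the exponential factors of $\theta+\theta\Psi+B$ are the polar parts of the $\psi_j$. Its formal monodromy exponents, which are invariants modulo $\Z$, are the eigenvalues of $\res(\Psi,B)$.

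\begin{lemma}\label{lem:spec}
Let $V$ be a polydisc centred at $y_0$, let $0\neq g\in\cO(V)$, and let $A$ be a square matrix over $\cO(V)[1/g]((t))$. Let $q_1,\dots,q_r$ be the exponential factors of $\theta+A$ over $k=\Frac\cO_{V,y_0}$. After shrinking $V$, there are an open ball $V'\subset V\smallsetminus\{g=0\}$, an $\cO(V)$-subalgebra $\mathcal A\subset k^{\mathrm{alg}}$ containing $1/g$ and the coefficients of the $q_j$, and an embedding $\mathcal A\hookrightarrow\cO(V')$ over $\cO(V)$, such that for all $y\in V'$ the exponential factors of $\theta+A(y)$ are the $q_j(y)$.
\end{lemma}

\begin{proof}
After ramifying $t$, the Levelt--Turrittin theorem gives an invertible matrix $G$ such that $G^{-1}(\theta G+AG)-\mathrm{diag}(\theta q_j)$ has no pole. This remains true if $G$ is truncated at a high order. Let $\mathcal A$ be generated by $1/g$, the finitely many coefficients of $G$ and of the $q_j$, and the inverse of the leading coefficient of $\det G$. The relation then holds over $\mathcal A((t))$, so it can be specialized.

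For small $V$, the field $\Frac\mathcal A$ is finite over $\Frac\cO(V)$. A holomorphic branch of a primitive element embeds it in the meromorphic functions on a ball. Shrink the ball to avoid the poles of the generators of $\mathcal A$.
\end{proof}

\section{Normal bases}\label{s:normal}

We work at the origin of $\C^n\times S$, with $f=x_1\cdots x_\ell$ and $D=\{f=0\}$. Put $R=\C\{x,s\}$ and $\wh R=\C[[x,s]]$, with maximal ideal $\fm$. Let $\theta_i=x_i\partial_i$ for $i\le\ell$, let $\theta_i=\partial_i$ for $i>\ell$, and write $\nabla_i=\nabla_{\theta_i}$. For $i\le\ell$ put $k_i=\Frac(R/x_i)$ and $\wh k_i=\Frac(\wh R/x_i)$. Let $\Phi$ be a good set; its elements do not depend on $s$.

\begin{definition}
Let $E$ be a germ of bundle with poles on $D$.
\begin{itemize}
\item $E$ has \emph{type} $\Phi$ if, for each $i\le\ell$, the exponential factors of $(E\otimes k_i((x_i)),\nabla_i)$ are polar parts in $x_i$ of elements of $\Phi$. We use the same definition over $\wh R[1/f]$, and for subsets of $\Phi$.
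\item $\Phi$ \emph{controls} $E$ if there is a neighbourhood $U\times V$ of the origin such that, for all $s\in V$ and all arcs $\gamma$ in $U$ not contained in $D$, the set $\Exp(\gamma,E_s)$ consists of polar parts of functions $\varphi\circ\gamma$, $\varphi\in\Phi$.
\item A basis of $E$ is \emph{normal} if each $\nabla_i$ has matrix $\theta_i\Psi+B_i$, where $\Psi$ is diagonal with entries in $\Phi$, the $B_i$ are holomorphic, and $B_1(0),\dots,B_\ell(0)$ are upper triangular.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:normal}
The following are equivalent: $E$ has a normal basis; $\Phi$ controls $E$; $E$ has type $\Phi$. In this case, for any $\kappa\in\mathbb R$, there is a normal basis such that the diagonal entries of $B_1(0),\dots,B_\ell(0)$ have real parts in $[\kappa,\kappa+1)$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:order}
Let $\Psi,\Psi'$ be diagonal matrices over $k((t))$, and let $B,B'$ be matrices over $k[[t]]$. If $G\neq0$ and $\theta G+(\theta\Psi+B)G=G(\theta\Psi'+B')$, then the order of $G$ is the difference of an eigenvalue of $\res(\Psi',B')$ and an eigenvalue of $\res(\Psi,B)$.
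\end{lemma}

\begin{proof}
Write $G=t^\nu(G_0+\cdots)$ with $G_0\ne0$. Comparing orders shows that $(G_0)_{jj'}=0$ when $\psi_j-\psi'_{j'}$ has a pole. The other entries give $\nu G_0+\res(\Psi,B)G_0=G_0\res(\Psi',B')$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $E$ have type $\Phi$ and fix $i\le\ell$. For some finite extension $k'$ of $k_i$, the module $E\otimes k'((x_i))$ has a basis in which every $\nabla_h$ has matrix $\theta_h\Psi+C_h$. Here $\Psi$ is diagonal with entries in $\Phi$, and $C_h$ is a matrix over $k'$ commuting with $\Psi$. The eigenvalues of $C_i$ can be taken in any prescribed set of representatives modulo $\Z$. The same holds over $\wh R[1/f]$, and for subsets of $\Phi$.
\end{lemma}

\begin{proof}
Choose one element of $\Phi$ for each polar part. The Levelt--Turrittin theorem gives a basis as required for $h=i$. Define $C_h$, a priori over $k'((x_i))$, by the stated formula. Integrability reads
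\[
\theta_iC_h+[\theta_i\Psi+C_i,C_h]=\theta_hC_i.
\]
Comparing orders shows that the blocks of $C_h$ between distinct entries of $\Psi$ vanish. In a diagonal block, the coefficient of $x_i^\nu$, $\nu\ne0$, is killed by the invertible operator $\nu+\mathrm{ad}\,C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Restricting a normal basis to arcs shows that $\Phi$ controls $E$.

Suppose that $\Phi$ controls $E$. Make $E$ free by adding a trivial connection, and apply Lemma~\ref{lem:spec} with $t=x_i$ and all other variables as parameters. At each point of $V'$, each $q_j$ equals the polar part of some $\varphi\in\Phi$. As $\Phi$ is finite, one $\varphi$ works on all of $V'$. So $E$ has type $\Phi$.

Now assume that $E$ has type $\Phi$, and put $\wh E=\wh R\otimes_RE$.

\smallskip\emph{Step 1: $\wh E=\bigoplus_{\varphi\in\Phi}E_\varphi$ as a connection, with $E_\varphi$ of type $\{\varphi\}$.}
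We prove this for finitely generated projective $\wh R[1/f]$-modules with integrable connection of type $\Phi'\subset\Phi$, by induction on $|\Phi'|$.

For $h\le\ell$, let $\Lambda_h$ be the $k'[[x_h]]$-lattice spanned by a basis as in Lemma~\ref{lem:generic}. Let $\Lambda$ be the set of elements of $\wh E$ lying in every $\Lambda_h$. Embed $\wh E$ in a free module. The elements of $\Lambda$ then have bounded pole order, so $\Lambda$ is finitely generated over $\wh R$. Also $\Lambda[1/f]=\wh E$.

Suppose $|\Phi'|\ge2$ and fix $\varphi_0\in\Phi'$. The pole orders in $\N^\ell$ of the $\varphi-\varphi_0$ are totally ordered: if two were incomparable, their difference would not be a unit times a monomial. Let $m$ be the largest and choose $i$ with $m_i>0$. Put
\[
\delta=x^m(\nabla_i-\theta_i\varphi_0),\qquad g_\varphi=x^m\theta_i(\varphi-\varphi_0)\in R.
\]
We have $g_{\varphi_0}=0$, while $g_\varphi(0)\neq0$ if $\varphi-\varphi_0$ has pole order $m$. So each set $\Phi'_\lambda=\{\varphi\in\Phi':g_\varphi(0)=\lambda\}$ is a proper subset of $\Phi'$.

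The operator $\delta$ preserves each $\Lambda_h$, hence $\Lambda$. The derivation $x^m\theta_i$ is nilpotent on $\wh R/\fm^N$. Hence the generalized eigenspaces of $\delta$ on the finite-dimensional space $\Lambda/\fm^N\Lambda$ are $\wh R$-submodules. In the limit we get $\Lambda=\bigoplus_\lambda\Lambda^\lambda$, a finite sum, and $\nabla_i$-stable modules $E^\lambda=\Lambda^\lambda[1/f]$.

These are stable under every $\nabla_h$. Indeed, for $\lambda\ne\mu$ the component $u:E^\lambda\to E^\mu$ of $\nabla_h$ is $\wh R$-linear and commutes with $\nabla_i$. For large $\nu$, the map $v=f^\nu u$ sends $\Lambda^\lambda$ to $\Lambda^\mu$ and satisfies $\delta v=v(\delta+\nu x^m)$. Modulo $\fm^N$, it intertwines operators whose only eigenvalues are $\lambda$ and $\mu$. Thus $v=0$.

It remains to see that $E^\lambda$ has type $\Phi'_\lambda$. First let $m_h>0$. Suppose that $\varphi$ is an entry of the matrix $\Psi$ defining $\Lambda_h$ and that its polar part occurs in $E^\lambda\otimes k'((x_h))$. On the corresponding component, the powers of $\delta-g_\varphi=x^m(\theta_i+C_i)$ tend to $0$ in the $x_h$-adic topology. If $g_\varphi(0)\neq\lambda$, then by Nakayama's lemma $\delta-g_\varphi$ is an $\wh R$-linear automorphism of $\Lambda^\lambda/x_h\Lambda^\lambda$. It then preserves the $x_h$-adic order defined by $\Lambda^\lambda\otimes k'[[x_h]]$, a contradiction. So $\varphi\in\Phi'_\lambda$. Taking $h=i$ shows also that $\Phi'_\lambda\ne\emptyset$ if $E^\lambda\neq0$. If $m_h=0$, all elements of $\Phi'$ have the same polar part in $x_h$, and there is nothing more to check. The induction hypothesis now applies to each $E^\lambda$.

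\smallskip\emph{Step 2: a formal basis.}
Twist $E_\varphi$ by $-d\varphi$. The lattice $\Lambda$ constructed for it as above is now stable under all $\nabla_i$. By Taylor's formula, $\Lambda=\Lambda'[[x_{\ell+1},\dots,x_n]]$, where $\Lambda'$ is the common kernel of the $\nabla_i$, $i>\ell$. So in this step we may assume $\ell=n$.

The joint generalized eigenspaces of the $\nabla_i$ modulo $\fm^N$ give $\Lambda=\prod_{\alpha\in\C^n}\Lambda(\alpha)$. Multiplication by $x^k$ maps $\Lambda(\alpha)$ injectively to $\Lambda(\alpha+k)$. Choose finitely many generators $v_j\in\Lambda(\alpha^j)$ of $\Lambda$. Then
\[
\Lambda(\alpha)=\sum_{j:\ \alpha-\alpha^j\in\N^n}\C[[s]]\,x^{\alpha-\alpha^j}v_j .
\]
So $x^k:\Lambda(\alpha)\to\Lambda(\alpha+k)$ is bijective for all $k\in\N^n$ once all $\re\alpha_i$ are large. Choose one such $\alpha$ in each class modulo $\Z^n$ which occurs. Then
\[
E_\varphi=\bigoplus_\alpha\Lambda(\alpha)\otimes_{\C[[s]]}\wh R[1/f].
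\]
Since $E_\varphi$ is projective and $\wh R[1/f]$ is faithfully flat over $\C[[s]]$, each of these $\Lambda(\alpha)$ is free. Choose bases which triangularize the commuting operators $\nabla_i$ at $s=0$, and multiply them by suitable Laurent monomials.

We obtain a basis $(\wh e_j)$ of $\wh E$ in which $\nabla_i$ has matrix $\theta_i\Psi+T_i(s)$. Here $\Psi=\mathrm{diag}(\varphi_j)$, the $T_i$ commute with $\Psi$, and $T_i=0$ for $i>\ell$. For $i\le\ell$, the matrix $T_i(0)$ is upper triangular and its eigenvalues have real parts in $[\kappa,\kappa+1)$. Let $\wh L=\bigoplus\wh R\,\wh e_j$.

\smallskip\emph{Step 3: the lattice $\wh L$ is convergent.}
Fix $i\le\ell$. No two eigenvalues of $T_i(s)$ differ by a nonzero integer, because this holds at $s=0$. Apply Lemma~\ref{lem:generic} to $E$, taking these eigenvalues as representatives. Lemma~\ref{lem:order}, applied to the change of basis and its inverse, shows that the resulting basis and $(\wh e_j)$ span the same lattice over $\wh k_i^{\mathrm{alg}}[[x_i]]$.

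This lattice is therefore defined both over $\wh k_i$ and over a finite extension of $k_i$. A formal power series which is algebraic over the convergent ones is convergent, so $k_i$ is algebraically closed in $\wh k_i$. Hence the lattice, viewed as a point of a Grassmannian over $k_i$, is defined over $k_i$. It thus comes from a lattice $L_i$ over the discrete valuation ring $R_{(x_i)}$.

Choose a finitely generated $R$-submodule $L_0\subset E$ with $L_0[1/f]=E$ and $\wh L\subset\wh R\otimes L_0$. Put
\[
L=\ker\Big(L_0\to\bigoplus_{i\le\ell}(L_0)_{(x_i)}/L_i\Big).
\]
The ring $\wh R$ is flat over $R$. For an $R_{(x_i)}$-module $Q$ of finite length, $\wh R\otimes_RQ\to\wh R_{(x_i)}\otimes_RQ$ is injective, as one checks on $Q=k_i$. So $\wh R\otimes L$ consists of the elements of $\wh R\otimes L_0$ whose coordinates in $(\wh e_j)$ have no pole along any $x_i=0$. That is, $\wh R\otimes L=\wh L$. In particular $L$ is free, and $L[1/f]=E$.

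\smallskip\emph{Step 4: a convergent basis.}
Put $L_\varphi=\{e\in L:(\nabla_i-\theta_i\varphi)e\in L\text{ for all }i\}$. This is the kernel of an $R$-\emph{linear} map $L\to(E/L)^n$. So $\wh R\otimes L_\varphi$ is the analogous submodule $\wh L_\varphi$ of $\wh L$. Since $\wh e_j\in\wh L_{\varphi_j}$, we can choose $e_j\in L_{\varphi_j}$ with $e_j-\wh e_j\in\fm\wh L_{\varphi_j}$. Then $(e_j)$ is a basis of $L$, in which $\nabla_i$ has matrix $\theta_i\Psi+B_i$ with $B_i$ holomorphic. For $i\le\ell$, the operator $\nabla_i-\theta_i\varphi$ maps $\fm\wh L_\varphi$ into $\fm\wh L$. Hence $B_i(0)=T_i(0)$.
\end{proof}

\begin{corollary}\label{cor:curve}
Let $D\subset X$ be any hypersurface.
\begin{enumerate}
\item[(a)] If a bundle $E$ has c.e.f., then $\Exp(\gamma,E_s)$ is locally constant in $s$, for every arc $\gamma$.
\item[(b)] Let $E$ and $N$ be complexes of connections on $X\times S$ and $\ov X\times S$. If $\Exp(\gamma,N_s)=\ov{\Exp(\gamma,E_s)}$ for all $\gamma$ and $s$, then $E$ and $N$ have c.e.f.
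\end{enumerate}
\end{corollary}

\begin{proof}
Pulling back by $\gamma$, we may assume that $X$ is a disc and $D=\{0\}$. For a bundle $E$ and $s_0\in S$, let the $q_j$ and $V'$ be given by Lemma~\ref{lem:spec}. If the $q_j(s)$ are constant on $V'$, then the $q_j$ have coefficients in $\C$. After ramification they form, together with $0$, a good set. Theorem~\ref{thm:normal} then gives a normal basis at $(0,s_0)$, so $\Exp(\gamma,E_s)$ is constant near $s_0$.

A holomorphic function on $V'$ with countably many values is constant. This proves (a).

For (b), Lemma~\ref{lem:AR} allows us to replace each complex by the sum of its cohomology modules, and derived fibres by ordinary fibres. By (R3), $S$ is a countable union of locally closed submanifolds on which the ordinary restrictions of both modules are bundles. So we may assume that $E$ and $N$ are bundles. Apply Lemma~\ref{lem:spec} to $E$ at $s_0$, and then to $N$ at a point of $V'$. On the resulting smaller ball, each $q_j(s)$ is at every point the conjugate of one of finitely many expressions which are holomorphic in $s$. By Baire's theorem its coefficients are antiholomorphic on an open set, hence constant. So $\Exp(\gamma,E_s)$ is locally constant, and takes countably many values.
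\end{proof}

\begin{proposition}\label{prop:hol}
A bundle with a normal basis is a holonomic $\cD$-module near the origin.
\end{proposition}

\begin{proof}
Let $L=\bigoplus\cO e_j$, on a neighbourhood where the $B_i$ are bounded and the units below do not vanish. Let $k\in\N^\ell$ satisfy $k_i>\sup\|B_i\|$ for all $i\le\ell$. We claim that $x_i^{-1}x^{-k}L\subset\cD\cdot x^{-k}L$ for $i\le\ell$. We compute modulo $x^{-k}L$, identifying $x_i^{-1}x^{-k}L/x^{-k}L$ with $L/x_iL$.

If $\varphi_j\neq0$, write $\varphi_j=ux^{-m}$ with $u$ a unit, and choose $l$ with $m_l>0$. Then $x^m\theta_l\varphi_j$ is a unit. There are two cases.
\begin{itemize}
\item If $m_i>0$, then $x^m\partial_i(x^{-k}e_j)$ gives a unit times $e_j$.
\item If $m_i=0$, then $a=\partial_i\varphi_j/\theta_l\varphi_j$ is holomorphic, and $(\partial_i-a\theta_l)(x^{-k}e_j)$ gives $(B_i-k_i)e_j$. The same holds with $a=0$ if $\varphi_j=0$.
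\end{itemize}
These vectors generate $L/x_iL$, by the choice of $k_i$. This proves the claim. Hence $E=\cD\cdot x^{-k}L$, and $E$ is coherent by (R1).

Filter $E$ by $F_p\cD\cdot x^{-k}L$, and let $\xi_i$ be the symbol of $\theta_i$, $1\le i\le n$. The graded module is generated by the classes of the $x^{-k}e_j$. If $\varphi_j=0$, this class is killed by all $\xi_i$. Otherwise put $a_i=\theta_i\varphi_j/\theta_l\varphi_j$. This function is holomorphic, and it is a unit when $m_i>0$. The class is killed by $x^m\xi_l$ and by all $\xi_i-a_i\xi_l$.

At a common zero of these symbols with $\xi_l\neq0$, some $x_i$ with $m_i>0$ would vanish. Then $0=\xi_i=a_i\xi_l\ne0$, which is absurd. So all $\xi_i$ vanish on $\Char E$. Their common zero set is the product of $S$ with the union of the conormal bundles of the strata of $(X,D)$.
\end{proof}

\begin{proposition}\label{prop:good}
Let $D$ have simple normal crossings, and let $K\subset X\times S$ be a compact analytic subset. A bundle which is controlled by a good set at each point of $K$ is holonomic and good near $K$.
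\end{proposition}

\begin{proof}
Holonomicity has just been proved. A normal basis defines a holomorphic matrix $\res(\Psi,B_i)$ on the part of $D_i\times S$ in its domain, for each component $D_i$ of $D$. At a general point, its eigenvalues are the formal monodromy exponents on any transversal disc. So the characteristic polynomial of $\exp(2\pi\sqrt{-1}\res(\Psi,B_i))$ does not depend on the choices. Its coefficients are holomorphic on $D_i\times S$ near $K$, so they take finitely many values on $K\cap(D_i\times S)$.

We can therefore choose $\kappa$ which is not congruent modulo $\Z$ to the real part of any such eigenvalue at a point of $K$. By Theorem~\ref{thm:normal}, we can cover $K$ by open sets with normal bases, on which all eigenvalues of the matrices $\res(\Psi,B_i)$ have real parts in $(\kappa,\kappa+1)$. Apply Lemma~\ref{lem:order} on general transversal discs in the overlaps. It shows that the transition matrices and their inverses have no poles. The lattices spanned by these bases thus glue to a coherent $\cO$-module $L$ with $L(*D)=E$.
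\end{proof}

\section{The conjugate of a bundle with a normal basis}\label{s:analysis}

\begin{theorem}\label{thm:gauge}
Let $A=d\Psi+B$ be the connection matrix of a bundle $E$ of rank $r$ in a normal basis. Near the origin there is an invertible matrix $U(x,s)$, defined off $D$, such that $U$ and $U^{-1}$ are tempered (in particular holomorphic in $s$) and
\[
\partial U+AU=0.
\]
Consequently $\hc(E)$ is concentrated in degree $0$ and is free of rank $r$ over $\cO_{\ov X\times S}(*\ov D)$.
\end{theorem}

Here $\partial$ is the $(1,0)$-differential on $X$. Let $\Omega=\{0<|x_i|<1,\ i=1,\dots,n\}$. For $0<a<1$, let $\mathcal H_a$ be the Hilbert space of functions $\Omega\to\C^r$ with
\[
\|w\|_a^2=\int_\Omega|w|^2\,|x_1\cdots x_n|^{2a-2}\,dV<\infty .
\]
Let $\mathcal H_a^p$ be the space of $(p,0)$-forms whose coefficients in the basis $dx_I/x_I$ lie in $\mathcal H_a$. Given constant diagonal matrices $\alpha_i=\mathrm{diag}(\alpha_{ij})$, put
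\[
d_0=\partial+\sum_{i=1}^n\alpha_i\frac{dx_i}{x_i}\wedge .
\]
Derivatives are taken in the sense of distributions on $\Omega$, and operators have their maximal domain.

\begin{lemma}\label{lem:L2}
Suppose $a-2\re\alpha_{ij}\notin\Z$ for all $i,j$. There is a constant $C$ such that every $d_0$-closed $\omega\in\mathcal H_a^p$, $p\ge1$, equals $d_0\eta$ for some $\eta$ with $\|\eta\|_a\le C\|\omega\|_a$.
\end{lemma}

\begin{proof}
First let $n=r=1$. Write $x=e^{-t+\sqrt{-1}\vartheta}$ and $w=e^{at}\sum_kw_k(t)e^{\sqrt{-1}k\vartheta}$. The norm becomes that of $\bigoplus_kL^2(0,\infty)$, and $x\partial_x+\alpha$ acts on $w_k$ as $\frac12(-\partial_t+\lambda_k)$, with $\lambda_k=k+2\alpha-a$. Convolution with a decaying exponential is a right inverse of norm at most $2/|\re\lambda_k|$, which is bounded in $k$. So $x\partial_x+\alpha$ has a bounded right inverse $T$. Let $P$ be the orthogonal projection onto the kernel of $x\partial_x+\alpha$, and normalize $T$ by $PT=0$. Then $T(x\partial_x+\alpha)=1-P$ on the maximal domain.

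In general, let $T_i$ and $P_i$ be these operators acting in the variable $x_i$, componentwise. Write $\omega=\frac{dx_i}{x_i}\wedge\beta+\omega'$, where $\beta$ and $\omega'$ do not involve $dx_i$. Let $d'$ be the part of $d_0$ in the other variables. Closedness gives $(x_i\partial_i+\alpha_i)\omega'=d'\beta$. After pairing with a test function in the other variables, both sides are square integrable in $x_i$ for the given weight. Applying $T_i$ yields $d'T_i\beta=\omega'-P_i\omega'$. Hence
\[
\omega=d_0T_i\beta+P_i\omega' .
\]
The form $P_i\omega'$ is closed. It involves neither $dx_i$ nor any differential absent from $\omega$. Doing this for $i=1,\dots,n$ leaves the remainder $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
\emph{Reduction to a small perturbation.}
Write $B=\sum_{i=1}^n\widetilde B_i\,dx_i/x_i$, so that $\widetilde B_i=B_i$ for $i\le\ell$ and $\widetilde B_i=x_iB_i$ for $i>\ell$. Every $\widetilde B_i(0)$ is upper triangular. Let $\alpha_i$ be its diagonal part, and fix $a\in(0,1)$ as in Lemma~\ref{lem:L2}. The constants in the $O(\varepsilon)$ estimates below depend only on $n,r,a$ and the $\alpha_i$.

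Let $\varepsilon>0$ be small. A constant diagonal change of basis does not affect $\Psi$, and makes the matrices $\widetilde B_i(0)-\alpha_i$ as small as we wish. After dilating the coordinates and shrinking $S$, we may thus assume that $\|\widetilde B_i-\alpha_i\|\le\varepsilon$ on $\ov\Omega\times S$.

Put $U=e^{\ov\Psi-\Psi}W$. The equation becomes $(d_0+b)W=0$, where
\[
b=\sum_ie^{\Psi-\ov\Psi}(\widetilde B_i-\alpha_i)e^{\ov\Psi-\Psi}\,\frac{dx_i}{x_i}\wedge .
\]
The matrix $e^{\Psi-\ov\Psi}$ is unitary and independent of $s$. So $b:\mathcal H_a^p\to\mathcal H_a^{p+1}$ has norm $O(\varepsilon)$ and is holomorphic in $s$. Integrability gives $(d_0+b)^2=0$ on $\Omega$.

\smallskip\emph{Construction of solutions.}
Let $\Pi$ be the orthogonal projection of $\mathcal H^1_a$ onto the closed subspace $Z^1$ of $d_0$-closed forms. By Lemma~\ref{lem:L2} for $p=1$, taking solutions of minimal norm defines a bounded operator $G:\mathcal H^1_a\to\mathcal H_a$ with $d_0G=\Pi$. By the same lemma for $p=2$, we have $\|\omega\|_a\le C\|d_0\omega\|_a$ for every $\omega\perp Z^1$ in the domain of $d_0$.

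Given $w_0\in\mathcal H_a$ with $d_0w_0=0$, put $w=(1+Gb)^{-1}w_0$. It is holomorphic in $s$, and $\|w-w_0\|_a=O(\varepsilon)\|w_0\|_a$. Since $w=w_0-Gbw$, the form
\[
\omega=(d_0+b)w=(1-\Pi)bw
\]
is orthogonal to $Z^1$. Also $d_0\omega=-b\omega$. Hence $\|\omega\|_a\le O(\varepsilon)\|\omega\|_a$, and $\omega=0$ for small $\varepsilon$.

Choose $k_{ij}\in\Z$ with $a-1<k_{ij}+2\re\alpha_{ij}<a$, and put
\[
W_0=\mathrm{diag}_j\Big(\prod_i|x_i|^{-2\alpha_{ij}}\,\ov x_i^{\,-k_{ij}}\Big).
\]
Then $d_0W_0=0$, the columns of $W_0$ lie in $\mathcal H_a$, and those of $W_0^{-1}$ lie in $\mathcal H_{1-a}$. Applying the construction to the columns of $W_0$ gives a solution $W$ with $\|W-W_0\|_a=O(\varepsilon)$.

The dual connection has matrix $-A^{\mathsf T}$ and diagonal parts $-\alpha_i$, and the weight $1-a$ satisfies the hypothesis of Lemma~\ref{lem:L2} for it. So we also get $W'$ with $\|W'-W_0^{-1}\|_{1-a}=O(\varepsilon)$, such that $U'=e^{\Psi-\ov\Psi}W'$ satisfies $\partial U'=A^{\mathsf T}U'$. Both $U$ and $U'$ are square integrable for Lebesgue measure, uniformly in $s$.

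\smallskip\emph{Growth.}
Let $x\notin D$ lie in the polydisc of radius $1/2$. Since $A$ is meromorphic, there are $\eta,N>0$, independent of $(x,s)$, with the following property. On the polydisc of centre $x$ and radius $\eta|f(x)|^N$, the holomorphic solution of $\partial F+AF=0$ with $F(x,s)=1$ satisfies $\|F^{\pm1}\|\le2$.

On this polydisc, $F^{-1}U$ is square integrable, and antiholomorphic in the $X$-variables off the coordinate hyperplanes. It therefore extends antiholomorphically. Cauchy's estimates now bound each derivative of $U$ at $x$ by a constant times a power of $|f(x)|^{-1}$. Thus $U$ is tempered, and so is $U'$ for the same reason.

\smallskip\emph{Invertibility.}
The matrix $J=U'^{\mathsf T}U=W'^{\mathsf T}W$ satisfies $\partial J=0$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega|J-1|\,|x_1\cdots x_n|^{-1}\,dV=O(\varepsilon).
\]
The finiteness of this integral forces every Laurent coefficient of $J$ with a negative exponent to vanish. So $J$ extends to the polydisc, and the mean value inequality gives $J=1+O(\varepsilon)$ on the polydisc of radius $1/2$. Hence $U^{-1}=J^{-1}U'^{\mathsf T}$ exists there and is tempered.

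\smallskip
Finally, by \eqref{cdef}, $\hc(E)$ is the complex of $(\bullet,0)$-forms with coefficients in $\Db(*D)^r$ and differential $\partial+A$. Multiplication by $U$ is an $\cO_{\ov X\times S}$-linear isomorphism onto it from the same complex with differential $\partial$. Since $\Db(*D)=\Db(*\ov D)$, the Dolbeault lemma shows that the latter resolves $\cO_{\ov X\times S}(*\ov D)^r$.
\end{proof}

Say that $M$ is \emph{admissible} near a compact set $K$ if $M$ and $\hc(M)$ have good holonomic cohomology near $K$. This property is stable under cones and direct summands.

\begin{corollary}\label{cor:nc}
Under the hypotheses of Proposition~\ref{prop:good}, the bundle $E$ is admissible near $K$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:normal} and~\ref{thm:gauge}, $\hc(E)$ is a bundle near $K$. If $\Phi$ controls $E$ at a point, then $\ov\Phi$ controls $\hc(E)$ there, by \eqref{fibre} and (A2). Apply Proposition~\ref{prop:good} to $E$ and to $\hc(E)$.
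\end{proof}

\section{Arbitrary connections}

We use the same letter for a map and for its product with an identity map.

\begin{lemma}\label{lem:push}\mbox{}
\begin{enumerate}
\item[(a)] Let $\tau:X'\to X$ be an alteration, unramified off the hypersurface $Y$, and let $M=M(*Y)$. If $\tau^*M$ is admissible near $\tau^{-1}(K)$, then $M$ is admissible near $K$.
\item[(b)] Let $i:X\to X\times\C^e$ be the graph of a holomorphic map. If $M$ is admissible near $K$, then its direct image $i_+M$ is admissible near $i(K)$.
\item[(c)] Let $\rho:S'\to S$ be a projective morphism of manifolds. If $M$ is admissible near $\rho^{-1}(K)\subset X\times S'$, then $R\rho_*M$ is admissible near $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $D=\tau^{-1}(Y)$. The Jacobian of $\tau$ is invertible in $\cO_{X'}(*D)$, so $\tau_+=R\tau_*$ on localized modules. The projection formula gives
\[
R\tau_*\tau^*M=M\otimes^L_\cO R\tau_*\cO_{X'\times S}(*D),\qquad
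R\tau_*\hc(\tau^*M)=\DR_X\big(M\otimes^L_\cO R\tau_*\Db_{X'\times S/S}(*D)\big).
\]
The higher direct images of $\cO_{X'\times S}(*D)$ vanish by Grauert's theorem and (R1). Those of $\Db_{X'\times S/S}(*D)$ vanish because this sheaf is a $C^\infty_{X'}$-module, hence soft on the fibres.

Pullback and trace along the covering preserve meromorphic functions. They preserve tempered families too, because the inverse Jacobian is tempered. They commute with holomorphic and antiholomorphic differential operators, and their composite is multiplication by the degree. So $M$ and $\hc(M)$ are direct summands of $\tau_+\tau^*M$ and $\tau_+\hc(\tau^*M)$. Apply (R2).

(b) After a translation in $\C^e$ and by induction, we may assume that $i$ is the zero section of $X\times\C$, with coordinate $z$. A germ of $\Db_{X\times\C\times S/S}$ supported on $z=0$ is uniquely a finite sum $\sum u_{jk}\otimes\partial_z^j\partial_{\ov z}^k\delta(z)$, with $u_{jk}\in\Db$. On such germs, multiplication by $z$ is surjective, and its kernel consists of the sums with $j=0$. On the quotient by these germs, which is the sheaf of tempered families, $z$ is bijective. The transfer module of $i$ is resolved by multiplication by $z$. Hence $\hc(i_+M)\simeq\hc(M)[\partial_{\ov z}]\delta(z)=i_+\hc(M)$.

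(c) By (R2), it suffices to prove that the natural morphism $\hc(R\rho_*M)\to R\rho_*\hc(M)$ is an isomorphism at each $(x,s)\in K$. By \eqref{cdef} and goodness, this reduces to showing that
\begin{equation}\label{proj}
\Db\otimes^L_\cO R\rho_*F\longrightarrow R\rho_*(\Db_{X\times S'/S'}\otimes^L F)
\end{equation}
is an isomorphism for $F$ coherent over $\cO_{X\times S'}$. Near the fibre, $F$ has left resolutions of any finite length by sums of line bundles pulled back from $S'$. As $\rho_*$ has finite cohomological dimension, we may assume that $F$ is the pullback of a line bundle $\mathcal L$ on $S'$.

For a Hilbert space $H$, let $\cO_S(H)$ be the sheaf of holomorphic $H$-valued functions. We claim that
\begin{equation}\label{hilb}
\cO_S(H)\otimes^L_{\cO_S}R\rho_*\mathcal L\simeq R\rho_*(\cO_{S'}(H)\otimes\mathcal L).
\end{equation}
By Grauert's theorem, near $s$ there is a quasi-isomorphism from a bounded complex of finite free $\cO_S$-modules to the relative \v Cech complex of $\mathcal L$ for a finite Stein cover. Over a small Stein open set, the sections of its cone form an exact complex of nuclear Fr\'echet spaces. This complex stays exact after completed tensor product with $H$. For the same reason, Stein open sets are acyclic for $\cO_{S'}(H)\otimes\mathcal L$. This proves \eqref{hilb}.

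On the slices $\{x\}\times S$ and $\{x\}\times S'$, the sheaves of relative distributions are filtered colimits of the sheaves $\cO_S(H)$ and $\cO_{S'}(H)$, with $H$ running over Sobolev spaces of balls centred at $x$. The same holds for holomorphic functions, with Bergman spaces. So \eqref{hilb} identifies both sides of \eqref{proj} with $\Db\otimes^L_{\cO_S}R\rho_*\mathcal L$.
\end{proof}

\begin{proposition}\label{prop:conn}
Let $\sigma:X'\to X_0$ be an alteration of a germ $(X_0,0)$, unramified off a hypersurface $Y_0$, and let $s_0\in S$. Let $E$ be a complex of connections on $X'\times S$, with poles on $\sigma^{-1}(Y_0)$, having c.e.f. Then $E(*\sigma^{-1}Y_1)$ is admissible near $\sigma^{-1}(0)\times\{s_0\}$ for every sufficiently large hypersurface germ $Y_1\subset X_0$.
\end{proposition}

``Sufficiently large'' means ``containing a certain hypersurface germ''. We abbreviate localization along any preimage of $Y_1$ by $(*Y_1)$.

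\begin{proof}
We shrink $X_0$ and $S$ freely, and treat the finitely many components of $X'$ separately. By Lemma~\ref{lem:AR}, we may assume that $E$ is a single connection. Let $G$ be its ordinary restriction to $\{x_1\}\times S$, for a point $x_1$ off the poles. By (R3), off the poles $E$ is locally the pullback of $G$. We argue by induction on the dimension at $s_0$ of the support $T$ of $G$. If $T$ is empty, then $E=0$.

The annihilator of $G$ kills $E$ by (R1), and contains a product of prime ideals of components of $T$. Filter $E$ by the partial products and use Lemma~\ref{lem:AR}. We may thus assume that $T$ is irreducible and that its ideal kills $E$.

By Rossi's theorem \cite{Ro} and resolution of singularities, there is a projective modification $\rho:S'\to T\subset S$, with $S'$ smooth and connected, such that the ordinary pullback of $G$ is locally free modulo torsion. Choose a nowhere dense analytic set $T_1\subset T$, off which $\rho$ is an isomorphism and $G$ is locally free on $T$. Let $E'$ be the ordinary pullback of $E$ to $X'\times S'$, modulo its sections supported over $T_1$. It is a bundle, and $E'_{s'}$ is a quotient of $E/\fm_{\rho(s')}E$. So $E'$ has c.e.f. By Corollary~\ref{cor:curve}(a), $\Exp(\gamma,E'_{s'})$ is independent of $s'\in S'$, for each arc $\gamma$.

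Fix $s'_1\in S'$. The connection $E'_{s_1'}$ has a global lattice \cite{Ma}, so $H=\sigma_*E'_{s_1'}$ is a meromorphic connection on $X_0$. By (R1), $E'_{s_1'}$ is a quotient of $\sigma^*H$. Apply (A3) and the remarks following it to $H$. For every sufficiently large $Y_1$ we get an alteration $\tau:X''\to X'$, unramified off $\sigma^{-1}(Y_1)$, with two properties. The preimage of $Y_1$ has simple normal crossings. At each point over $0$, the connection $(\sigma\tau)^*H(*Y_1)$ has type $\Phi$ for some good set $\Phi$.

By Theorem~\ref{thm:normal} without parameters, $\Phi$ controls this connection, hence also its quotient $\tau^*E'_{s'_1}(*Y_1)$. Since exponential factors along arcs are independent of $s'$, the set $\Phi$ controls the whole family $\tau^*E'(*Y_1)$. By Corollary~\ref{cor:nc}, this family is admissible near $(\sigma\tau)^{-1}(0)\times\rho^{-1}(s_0)$. By Lemma~\ref{lem:push}(a) and (c), the complex
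\[
F=R\rho_*E'(*Y_1)
\]
is admissible near $\sigma^{-1}(0)\times\{s_0\}$.

Both $F$ and $\hc(F)=R\rho_*\hc(E'(*Y_1))$ are localized. Off the poles they have $\cO$-coherent cohomology, by the Dolbeault lemma and Grauert's theorem. So they are complexes of connections, by Lemma~\ref{lem:coh}. By \eqref{fibre}, (A2) and Corollary~\ref{cor:curve}(b), $F$ has c.e.f.

The cone of $E(*Y_1)\to F$ is therefore a complex of connections with c.e.f., supported over $T_1$. By induction, its localization along any sufficiently large hypersurface is admissible. The same is true of $F$, by the above, and hence of $E$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Local reduction}\label{s:reduction}
Let $M$ be a holonomic complex near $(x_0,s_0)$, supported in $Z\times S$ with $\dim Z=d$. Choose coordinates $(y,z)\in X_0\times\C^e$ centred at $x_0$, with $X_0$ a polydisc of dimension $d$, such that $Z$ is finite over $X_0$. Extend $M$ by zero to $X_0\times\C^e\times S$. Enlarge $Z$ to
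\[
Z=\{P_1(y,z_1)=\dots=P_e(y,z_e)=0\},
\]
where the $P_j$ are reduced Weierstrass polynomials. Choose an alteration $\sigma:X'\to X_0$ on which the $P_j$ split. Then $\sigma^{-1}(Z)\subset X'\times\C^e$ is the union of finitely many graphs $i_l:X'\to X'\times\C^e$. Put $g_l=\sigma\circ i_l$.

Choose a hypersurface $Y_0\subset X_0$ such that, over its complement, $\sigma$ and $Z\to X_0$ are unramified, the graphs are disjoint, and $\Char M\subset T_Z^*X\times S$. The last condition can be met because a conic isotropic analytic set lying over $Z$ is contained in the conormal bundle over a dense Zariski open subset of $Z$. Put
\[
E_l(M)=(g_l^*M)(*Y_0)[-e].
\]
By Kashiwara's equivalence and (R3), this complex has $\cO$-coherent cohomology off the poles. By (R1) and Lemma~\ref{lem:coh}, it is a complex of connections, and $E_l$ is exact on the subquotients of the $H^kM$. For an arc $\gamma$ not contained in the poles,
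\begin{equation}\label{expl}
\Exp(\gamma,E_l(M)_s)=\Exp(g_l\circ\gamma,M_s).
\end{equation}
The complex $\sigma^*M(*Y_0)$ has quasi-coherent cohomology supported on the graphs, which meet only over $Y_0$. The Mayer--Vietoris triangle for algebraic local cohomology therefore gives
\begin{equation}\label{split}
\sigma^*M(*Y_0)\simeq\bigoplus_li_{l+}E_l(M).
\end{equation}

\begin{lemma}\label{lem:dev}
Suppose that all $E_l(M)$ have c.e.f. Let $Y=Y_1\times\C^e$, with $Y_1$ sufficiently large. Then, near $(x_0,s_0)$, the complex $M(*Y)$ is admissible and has c.e.f. Moreover $R\Gamma_{[Y]}M$ is holonomic and supported in $(Z\cap Y)\times S$, and $\dim(Z\cap Y)<d$.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{split}, Proposition~\ref{prop:conn} and Lemma~\ref{lem:push}(a), (b). An arc which is not contained in $Z$, or is contained in $Y$, contributes only $0$ to $\Exp$. Any other arc lifts through some $g_l$ after ramification, so \eqref{expl} gives c.e.f. The last assertion follows from the triangle $R\Gamma_{[Y]}M\to M\to M(*Y)$.
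\end{proof}

We also need the known relative form of Nakayama's lemma: \emph{a holonomic module $P$ with $P/\fm_sP=0$ for all $s$ is zero.} Indeed, off $Y_0$ it is the direct image of an $\cO$-coherent module on $Z\times S$, so it vanishes there, and we conclude by induction on $d$. Applying this to the top cohomology module, we see that a holonomic complex lies in degrees $\le0$, or vanishes, if and only if all its fibres do.

All the inductions on $d$ below start with the empty support.

\subsection{Proof of Theorem~\ref{A}}

$(4)\Rightarrow(2)$. By \eqref{expl}, Lemma~\ref{lem:dev} applies. So $\hc(M(*Y))$ is holonomic, and $R\Gamma_{[Y]}M$ is holonomic with c.e.f. By induction on $d$, the complex $\hc(R\Gamma_{[Y]}M)$ is holonomic. Hence so is $\hc(M)$.

$(2)\Rightarrow(3)$. For any coherent complex $P$ of $\cD$-modules, the microsupport of $\DR_XP=\Sol_X(\bD P)$ is the preimage of $\Char P$ under $T^*(X\times S)\to T^*X\times S$. This is \cite[Th.~11.3.3]{KS} applied to $\cD_{X\times S}\otimes_\cD\bD P$. The same holds on $\ov X$. So \eqref{DR} gives $\Char\hc(M)=\Char M$, and $\hc(M)$ is holonomic. By \eqref{fibre} we can take $N=\hc(M)$.

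$(3)\Rightarrow(4)$. By Nakayama's lemma, $N$ is supported in $Z\times S$ if $M$ is. Choose the data of \S\ref{s:reduction} so that they apply to $M$ and, after conjugation, to $N$. By \eqref{expl} and (A2), Corollary~\ref{cor:curve}(b) applies to $E_l(M)$ and $E_l(N)$. So these have c.e.f., and Lemma~\ref{lem:dev} applies to $M$ and $N$ with a common $Y$. Thus $M(*Y)$ has c.e.f., and $M'=R\Gamma_{[Y]}M$ and $N'=R\Gamma_{[\ov Y]}N$ are holonomic. Since $\hc$ commutes with $R\Gamma_{[Y]}$, we have $N'_s\simeq\hc(M'_s)$. By induction on $d$, the complex $M'$ has c.e.f. Hence so does $M$.

Finally, $\bD$ commutes with taking fibres, so by (A2) condition (3) holds for $M$ if and only if it holds for $\bD M$. Since $\HC(M)=\hc(\bD M)$, condition (1) is equivalent to the others. The complexes $\hc(M)$ and $\HC(M)$ have c.e.f.\ by \eqref{fibre} and (A2). Their characteristic varieties were computed above.\qed

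\subsection{Proof of Theorem~\ref{B}}

(a) Stability under $\bD$ has just been proved. The assertion on subquotients is local, and we use induction on $d$. Let $M\in\Dce$ and let $P$ be a coherent subquotient of some $H^kM$. Then $E_l(P)$ is a subquotient of $H^kE_l(M)$. By Lemmas~\ref{lem:AR} and~\ref{lem:dev}, we have $P(*Y)\in\Dce$ and $R\Gamma_{[Y]}M\in\Dce$ for large $Y$.

First take $P=H^kM$. The kernel and cokernel of $P\to P(*Y)$ are subquotients of cohomology modules of $R\Gamma_{[Y]}M$. They lie in $\Dce$ by induction, hence so does $H^kM$.

It now suffices to treat a submodule $P$ of a module $M\in\Dce$. The kernel of $P\to P'=P(*Y)$ lies in $H^0R\Gamma_{[Y]}M$, so it belongs to $\Dce$ by induction. Let $Q$ be the cokernel. Apply Lemma~\ref{lem:dev} to $\bD P'\in\Dce$, with a hypersurface $Y'\supset Y$. Then $P''=\bD R\Gamma_{[Y']}\bD P'$ belongs to $\Dce$ and is supported over $Z\cap Y'$. As $\bD Q$ is supported over $Y'$, the morphism $\bD Q\to\bD P'$ factors through $R\Gamma_{[Y']}\bD P'$. Dually, the surjection $P'\to Q$ factors through $P''$. So $Q$ is a quotient of $H^0P''$, and $Q\in\Dce$ by induction. Hence $P\in\Dce$.

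(b) By Theorem~\ref{A}, applied twice, $\HC_{\ov X}\HC_X(M)$ is holonomic. The evaluation pairing $M\otimes^L_{\cO_S}\HC(M)\to\Db$ restricts on each fibre to the evaluation pairing of $M_s$. So the fibres of $M\to\HC_{\ov X}\HC_X(M)$ are the absolute biduality morphisms, which are isomorphisms by (A1). By Nakayama's lemma, the morphism is an isomorphism. The same holds with $X$ and $\ov X$ exchanged.

(c) The functor $\hc=\HC\circ\bD$ is an equivalence by (a) and (b). By \eqref{fibre}, (A1) and Nakayama's lemma, $M$ lies in degrees $\le0$ if and only if $\hc(M)$ does. By (a), the standard $t$-structures restrict to the two categories. The objects in degrees $\ge1$ form the right orthogonal of those in degrees $\le0$, so $\hc$ is $t$-exact. Compatibility with $\DR$ is \eqref{DR}. By the Dolbeault lemma and (b),
\[
\Sol_{\ov X}\hc(M)\simeq\DR_X\HC_{\ov X}\HC_X(\bD M)\simeq\DR_X\bD M\simeq\Sol_XM.
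\]

(d) Let $M$ be flat and put $N=\HC(M)$. Every $N_s$ is concentrated in degree $0$, so $N$ lies in degrees $\le0$. It suffices to show that $H^k(N\otimes^L_{\cO_S}G)=0$ for all $k<0$ and all locally defined coherent $\cO_S$-modules $G$. We use induction on the dimension of the support of $G$. Filtering $G$, we may take $G=\cO_T$ with $T$ reduced and irreducible. The case where $T$ is a point is known. Otherwise, for each $s\in T$ choose a nonzerodivisor $h\in\fm_s$ on $G$. By the induction hypothesis for $G/hG$, multiplication by $h$ is surjective on the holonomic module $H^k(N\otimes^LG)$ over a neighbourhood of $s$. This module therefore vanishes, by Nakayama's lemma.

If $S$ is a curve and $M$ is torsion, then $\bD M$ is a torsion module in degree one \cite[\S1]{FMFS1}. The same holds for $\HC(M)=\hc(\bD M)$, because $\hc$ is $t$-exact and $\cO_S$-linear.

(e) Inverse images of regular holonomic $\cD_X$-modules are regular, so $\Exp(\gamma,M_s)=\{0\}$ for regular $M$. By \eqref{fibre} and (A1), $\hc$ sends regular modules to regular modules. By $t$-exactness it preserves regular complexes. So does $\bD$ \cite{FMFS2}, hence so does $\HC$. The same holds on $\ov X$, and (b) completes the proof.\qed

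\end{document}
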